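\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Weak limits of immersed surfaces of arbitrary genus]
{Weak limits of immersed surfaces with bounded Willmore functional and arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Li proved that closed surfaces in $\R^n$ with bounded Willmore functional and fixed genus split into finitely many parts whose rescaled limits are complete branched surfaces and carry the total Gauss curvature. We remove the assumption on the genus. Surfaces of genus $g_k$ are split into $O(g_k+1)$ parts, the distribution of the corresponding blowups converges to a measure on complete branched surfaces, and the curvature identity holds as an integral. If the Willmore bound is weakened to a bound on the area ratios, the identity persists and almost every limit is incomplete at one point at most. For bounded Willmore functional and $g_k\to\infty$, almost every limit is minimal and has integer density at infinity. In $\R^3$, below the sharp level $12\pi$, the curvature is carried by catenoids and Scherk surfaces.
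\end{abstract}
\maketitle

\section{Introduction}
Let $f:\Sigma\to\R^n$, $n\ge3$, be an immersed surface with second fundamental form $A$, mean curvature vector $H=\operatorname{tr}A$ and Gauss curvature $K$. Its Willmore functional is
$$W(\Sigma)=\frac14\int_\Sigma|H|^2d\mu_f .$$
Closed surfaces will be smooth, connected and oriented. In genus $g$ the Gauss--Bonnet formula gives
$$E(\Sigma):=\int_\Sigma|A|^2d\mu_f=4W(\Sigma)+8\pi(g-1).$$

A bound on $W$ does not bound $g$. The infimum of $W$ in genus $g$ is less than $8\pi$ by an observation of Pinkall and Kusner \cite{K}, and it tends to $8\pi$ as $g\to\infty$ \cite{KLS}. Minimal surfaces of bounded area in a closed submanifold of $\R^n$ also have bounded $W$, whatever their genus. A description of all sequences with bounded Willmore functional must therefore allow $E\to\infty$.

For fixed genus the blowup analysis is well developed. It rests on the following theorem of H\'elein, in which $D$ is the unit disc.

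\begin{thm}[\cite{H,KL}]\label{Helein}
Let $F_k\in W^{2,2}(D,\R^n)$ be conformal immersions with metrics $e^{2u_k}|dz|^2$ and $\int|A|^2d\mu_{F_k}\le\gamma<4\pi$. Assume that the areas and the points $F_k(0)$ are bounded. Then along a subsequence either $F_k$ tends locally uniformly to a constant, or $u_k$ is bounded in $L^\infty_{loc}$ and $F_k$ tends weakly in $W^{2,2}_{loc}$ to a conformal immersion.
\end{thm}

Bubble trees were constructed in \cite{CL,MR}. By rescaling also the bubbles which shrink to points, Li recovered the whole Gauss curvature.

\begin{thm}[\cite{Li}]\label{Li}
Let $\Sigma_k$ be closed surfaces immersed in $\R^n$, of fixed genus $g$ and with $W(\Sigma_k)$ bounded. Along a subsequence, $\Sigma_k$ is the disjoint union of $m$ parts $\Sigma_k^i$ such that suitable rescalings $(\Sigma_k^i-p_k^i)/\lambda_k^i$ converge as varifolds to complete branched surfaces $\Sigma^i_\infty$, and
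$$\sum_i\int_{\Sigma_\infty^i}K=2\pi(2-2g),\qquad \sum_iW(\Sigma^i_\infty)\le\lim_{k\to\infty}W(\Sigma_k).$$
\end{thm}

Later work treats branched immersions \cite{Wei}, the classification of the bubbles at the level $8\pi$ \cite{SSW}, and free boundaries \cite{GWZ}, again with bounded topology. White \cite{Wh2} asked what happens to minimal surfaces under area bounds without genus bounds. For embedded minimal hypersurfaces of bounded area, Song \cite{So} bounds the topology by the index, and Willmore minimizers of high genus are studied in \cite{HG}. In this paper we extend Theorem \ref{Li} to arbitrary genus, with no equation and no embeddedness assumed.

\begin{defi}
A \emph{branched surface} in an open set $O\subset\R^n$ is a proper continuous map $f:M\to O$ from a Riemann surface, possibly disconnected or empty, with two properties. Off a closed discrete set, $f$ is locally a $W^{2,2}$ conformal immersion with metric $e^{2u}|dz|^2$, $u\in L^\infty$. On compact subsets of $M$, $\int(1+|A|^2)d\mu_f$ is finite. We call $M$ \emph{complete} if $O=\R^n$, \emph{minimal} if $H=0$, and \emph{flat} if $A=0$.
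\end{defi}

We identify $M$, and its subsets $\Omega=f^{-1}(U)$, with their varifolds. Two sheets have the same tangent plane and the same $A$ almost everywhere on their overlap. So $A$ is the generalized second fundamental form of the varifold \cite{Hut}, and curvature integrals over $\Omega$ are Borel functions of the pair of varifolds $(M,\Omega)$. We write
$$\mu=f_\#\mu_f,\qquad \nu=f_\#(|A|^2\mu_f),\qquad \omega=f_\#(|H|^2\mu_f),\qquad \kappa=f_\#(K\mu_f),$$
with a subscript $k$ or $M$ when needed. Our standing hypothesis is
\begin{equation}\label{ratio}
\mu(B_r(x))\le\Gamma r^2\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
Every closed surface satisfies it with $\Gamma=2W$. The varifolds satisfying \eqref{ratio} form a compact metrizable space $\mathcal V$.

We first need a local version of the compactness results in \cite{KL,CL,Li}.

\begin{thm}\label{convergence}
There is $\e_0=\e_0(n,\Gamma)>0$ with the following property. Let $\Sigma_k$ be closed surfaces satisfying \eqref{ratio}, let $\nu_k\to\nu_\infty$ as Radon measures in an open set $O$, and put $Z=\{z\in O:\nu_\infty(\{z\})\ge\e_0\}$. Then a subsequence converges as varifolds in $O$ to a branched surface $M$ in $O$, and $\kappa_k\to\kappa_M$ as Radon measures in $O\setminus Z$. For open $U\subset O$ we have $\nu_M(U)\le\liminf\nu_k(U)$ and $\omega_M(U)\le\liminf\omega_k(U)$.
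\end{thm}

When $E\to\infty$, the number of parts must be allowed to grow, and we record how their blowups are distributed. A \emph{decomposition} of $\Sigma_k$ is a partition into Borel sets $\Sigma_k^1,\dots,\Sigma_k^{m_k}$, together with points $p_k^i\in\R^n$ and scales $\lambda_k^i>0$. We set
$$X_k^i=\Big(\frac{\Sigma_k-p_k^i}{\lambda_k^i},\ \frac{\Sigma_k^i-p_k^i}{\lambda_k^i}\Big)\in\mathcal V\times\mathcal V .$$
The first entry is the whole rescaled surface. The next theorem assumes a bound neither on the genus $g_k$ nor on $W$.

\begin{thm}\label{identity}
Let $\Sigma_k$ be closed surfaces satisfying \eqref{ratio}, and let $E_k=E(\Sigma_k)$. Along a subsequence there are decompositions with $m_k\le C(n,\Gamma)E_k$ such that $E_k^{-1}\sum_i\delta_{X_k^i}$ converges weakly to a finite measure $\m$. For $\m$-almost every pair $(M,\Omega)$, $M$ is a branched surface in $\R^n$ or in $\R^n$ minus one point, and $\Omega$ is an open subset of $M$ with $\int_\Omega|A|^2<\infty$. We have
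\begin{equation}\label{id}
\int\Big(\int_\Omega K\Big)d\m=\lim_{k\to\infty}\frac{2\pi(2-2g_k)}{E_k},\qquad
\int W(\Omega)\,d\m\le\lim_{k\to\infty}\frac{W(\Sigma_k)}{E_k}.
\end{equation}
Moreover:
\begin{itemize}
\item[1)] If $E_k$ is bounded, one can arrange that $m_k$ is constant and that each $X_k^i$ converges to a pair with $M$ complete and $\Omega=M$.
\item[2)] If $W(\Sigma_k)=o(g_k)$, then $\m$-almost every $M$ is complete and minimal.
\end{itemize}
\end{thm}

In case 2) we can say more about the limits. Put $\Theta(M)=\lim_{r\to\infty}\mu_M(B_r)/\pi r^2$.

\begin{thm}\label{structure}
In case {\rm 2)}, suppose that $W(\Sigma_k)\to W_\infty\le\infty$. Then for $\m$-almost every $M$:
\begin{itemize}
\item[1)] $\Theta(M)$ is an integer.
\item[2)] If $M$ is not flat, then $8\pi\le4\pi\Theta(M)\le W_\infty$.
\item[3)] If $\int_M|K|=\infty$, then some tangent cone of $M$ at infinity consists of $2\Theta(M)$ half-planes, counted with multiplicity, with a common boundary line.
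\end{itemize}
Conversely, let $M_0$ be a singly periodic Scherk surface, or any complete, connected, oriented, unbranched, nonflat minimal surface of finite total curvature. Then there is a sequence with $g_k\to\infty$ and $W_\infty=4\pi\Theta(M_0)$ for which almost every nonflat $M$ is similar to $M_0$.
\end{thm}

Every sequence with bounded $W$ has a subsequence in case 1) or case 2) of Theorem \ref{identity}. This gives our main theorem, which is Theorem \ref{Li} without the hypothesis on the genus.

\begin{thm}\label{main}
Let $\Sigma_k$ be closed surfaces immersed in $\R^n$, of arbitrary genera $g_k$, with $W(\Sigma_k)\le\Lambda$. Along a subsequence there are decompositions with $m_k\le C(n,\Lambda)(g_k+1)$ such that
$$\frac1{g_k+1}\sum_{i=1}^{m_k}\delta_{X_k^i}\rightharpoonup\m .$$
For $\m$-almost every $(M,\Omega)$, $M$ is a complete branched surface and $\Omega\subset M$ is open. We have
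\begin{equation}\label{mainid}
\int\Big(\int_\Omega K\Big)d\m=\lim_{k\to\infty}\frac{2\pi(2-2g_k)}{g_k+1},\qquad
\int W(\Omega)\,d\m\le\lim_{k\to\infty}\frac{W(\Sigma_k)}{g_k+1}.
\end{equation}
If $g_k$ is bounded, then $m_k$ is constant, each $X_k^i$ converges, and $\Omega=M$. If $g_k\to\infty$, then almost every $M$ is minimal and has the properties in Theorem \ref{structure}.
\end{thm}

For bounded genus, \eqref{mainid} is the conclusion of Theorem \ref{Li} divided by $g+1$. For $g_k\to\infty$ it says that all but $o(g_k)$ of the curvature is found on complete minimal surfaces.

Bi \cite{Bi} has recently proved that a connected properly embedded minimal surface in $\R^3$ with $\Theta=2$ is a catenoid or a singly periodic Scherk surface. We use this only for the next statement.

\begin{cor}\label{twelve}
If $n=3$, $g_k\to\infty$ and $\limsup W(\Sigma_k)<12\pi$, then almost every nonflat $M$ is a catenoid or a singly periodic Scherk surface. The constant $12\pi$ is optimal.
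\end{cor}

\begin{rem}
Section \ref{examples} shows that one cannot require $\Omega=M$ when $g_k\to\infty$, and that the exceptional point in Theorem \ref{identity} does occur when $W(\Sigma_k)$ is comparable to $g_k$. We do not determine which surfaces of infinite total curvature occur when $n\ge4$ or $\Theta\ge3$.
\end{rem}

\begin{rem}
Averaging over base points, and the principle that a typical base point sees at most one accumulation point, come from the work of Benjamini and Schramm on planar graphs \cite{BS}. Song \cite{So} combines a tree count with almost conical annuli, and a similar combination removes the exceptional point here. Lemma \ref{necks} is a variant of standard constructions for finite point sets, see \cite{CK}. Lemma \ref{recurrence} adapts the fact that an infinite unimodular network has no distinguished finite nonempty subset \cite{AL}.
\end{rem}

\section{Preliminary}
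In this section $f:\Sigma\to\R^n$ is closed and satisfies \eqref{ratio}. Constants $C$ depend only on $n$, $\Gamma$ and any displayed arguments, and $\e_0(n,\Gamma)$ is small. Note that $2|\kappa|\le\nu$ and $\omega\le2\nu$, and that these three measures are scale invariant.

\subsection{Monotonicity formula}
Simon's identity \cite[(1.2)]{S}, with the outer radius tending to infinity, gives
\begin{equation}\label{mono1}
\frac{\mu(B_r(x))}{r^2}\le\frac{W(\Sigma)}4+\frac1{2r}\,\mu(B_r(x))^{1/2}\omega(B_r(x))^{1/2}.
\end{equation}
Hence $W\ge4\pi$, $E\ge8\pi$, and \eqref{ratio} holds with $\Gamma=2W$. If $G$ is a component of $f^{-1}(B_r(y))$ and $y\in f(G)$, then by \cite[(1.3)]{S}
\begin{equation}\label{mono2}
1\le C\Big(r^{-2}\mu_f(G)+\int_G|H|^2d\mu_f\Big).
\end{equation}
For every annulus $N=\{a\le|x-q|<b\}$ we also have
\begin{equation}\label{mono3}
\int_{f^{-1}(N)}\frac{|(f-q)^\perp|^2}{|f-q|^4}\,d\mu_f\le C+\omega(N).
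\end{equation}
Indeed, let $q=0$ and $0<a<b<\infty$. The first variation formula for the field $\varphi(|x|)x/|x|^2$ reads
$$2\int\varphi\frac{|f^\perp|^2}{|f|^4}=-\int\varphi'\frac{|f^\top|^2}{|f|^3}-\int\varphi\frac{\langle H,f^\perp\rangle}{|f|^2}.$$
Take a cutoff $\varphi$ supported in $[a,b]$ and equal to $1$ on $[2a,b/2]$. Estimate the last term by Young's inequality, and the two end shells by \eqref{ratio}. The cases $a=0$ and $b=\infty$ follow by exhaustion. The same proof applies to branched surfaces.

\subsection{Gauss--Bonnet formula}
\begin{lem}\label{holonomy}
If $G\subset\Sigma$ is a compact domain with smooth boundary, then
$$\dist\Big(\int_GK\,d\mu_f,\ 2\pi\Z\Big)\le C\Big(\int_{\partial G}|A|\,ds\Big)^2.$$
\end{lem}
\begin{proof}
We may assume that the right side is small. Let $\gamma$ be a boundary curve and $\ell=\int_\gamma|A|\,ds$. The tangent plane varies by at most $C\ell$ along $\gamma$. Fix an oriented orthonormal basis $a_1,a_2$ of one of these planes, project it to the others, and orthonormalize. This gives a frame along $\gamma$ with $|e_2-a_2|\le C\ell$ and $|e_1'|\le C|A|$. Thus
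$$\Big|\int_\gamma\langle e_1',e_2\rangle\Big|=\Big|\int_\gamma\langle e_1',e_2-a_2\rangle\Big|\le C\ell^2 .$$
The total geodesic curvature of $\gamma$ equals $\int_\gamma\langle e_1',e_2\rangle$ modulo $2\pi$. Now apply the Gauss--Bonnet formula.
\end{proof}

For $q\in\R^n$ and $j\in\Z$ we call $S(q,j)=\{2^j\le|x-q|<2^{j+1}\}$ a \emph{shell}.

\begin{lem}\label{neck}
Suppose that $\nu_j:=\nu(S(q,j))\le\e_0$ for $j_0\le j\le j_1$. If $s\le t$, $s\in[2^{j_0},2^{j_0+1}]$ and $t\in[2^{j_1},2^{j_1+1}]$, then
$$|\kappa(B_t(q)\setminus B_s(q))|\le C(\nu_{j_0}+\nu_{j_1}).$$
\end{lem}
\begin{proof}
By the coarea formula and \eqref{ratio}, there are regular values $s_j\in(2^j,2^{j+1})$ of $|f-q|$ with $(\int_{|f-q|=s_j}|A|)^2\le C\nu_j$. Put $a_j=\kappa(B_{s_j}(q)\setminus B_{s_{j_0}}(q))$. By Lemma \ref{holonomy},
$$\dist(a_j,2\pi\Z)\le C(\nu_{j_0}+\nu_j)\le1 .$$
Since $a_{j_0}=0$ and $|a_{j+1}-a_j|\le\e_0$, the nearest multiple of $2\pi$ is always $0$. Replacing $s_{j_0},s_{j_1}$ by $s,t$ changes $a_{j_1}$ by at most $\nu_{j_0}+\nu_{j_1}$.
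\end{proof}

\subsection{Conformal charts}
The next lemma begins with a form of Simon's decomposition into discs \cite{S}.

\begin{lem}\label{charts}
There is $\theta(n,\Gamma)>0$ with the following property. If $\nu(B_r(y))\le\e_0$, there are at most $C$ injective holomorphic maps $\phi^j:D\to f^{-1}(B_r(y))$, smooth on $\overline D$, such that the sets $\phi^j(D_{1/2})$ cover $f^{-1}(B_{r/4}(y))$ and $\diam f\phi^j(D_{1/2})\ge\theta r$.
\end{lem}
\begin{proof}
Let $y=0$ and $r=1$. On a regular level of $|f|$ with unit tangent $\tau$, differentiating $\langle\tau,f\rangle=0$ shows that the geodesic curvature satisfies
$$k_g|f^\top|=1+\langle A(\tau,\tau),f\rangle .$$
So its negative part satisfies $k_g^-|f^\top|\le(|A|-1)_+\le|A|^2$. By the coarea formula there is a regular value $s\in(\frac12,1)$ with
$$\int_{|f|=s}(|A|+2k_g^-)\le C\sqrt{\e_0}.$$
Let $G$ be a component of $f^{-1}(\overline B_s)$. It has boundary, since $E\ge8\pi$. Fenchel's inequality gives $\int_{\partial G}(|k_g|+|A|)\ge2\pi$. Therefore
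$$2\pi\chi(G)=\int_GK+\int_{\partial G}k_g\ge2\pi-C\sqrt{\e_0}>0,$$
and $G$ is a disc.

Let $|f(x)|<\frac14$. Parametrize the disc containing $x$ by a holomorphic map $\phi$ on $D$ with $\phi(0)=x$. Denote by $G_\theta(x)$ the component of $f^{-1}(B_\theta(f(x)))$ containing $x$. Truncate the function $\log(4|f\phi-f(x)|)/\log(4\theta)$ to $[0,1]$. The result vanishes near $\partial D$ and equals $1$ on $\phi^{-1}(G_\theta(x))$. By \eqref{ratio} and conformal invariance, its Dirichlet integral is at most $C/|\log4\theta|$. A continuum joining $0$ to $\partial D_{1/2}$ has capacity in $D$ bounded below by a positive constant. So for small $\theta$ we have $G_\theta(x)\subset\phi(D_{1/2})$, which also gives the bound on the diameter.

Finally, choose $x^1,x^2,\dots$ in $f^{-1}(B_{1/4})$ with $x^j\notin\bigcup_{i<j}G_\theta(x^i)$ for as long as possible. The sets $G_{\theta/3}(x^j)$ are disjoint and have area at least $\theta^2/C$ by \eqref{mono2}. So the process stops after at most $C$ steps.
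\end{proof}

\section{Proof of Theorem \ref{convergence}}
\emph{Step 1: the surface over $O\setminus Z$.}
The set $Z$ is locally finite in $O$. Choose a locally finite family of closed balls $\overline B_r(y)$ in $O\setminus Z$, with $\nu_\infty(\overline B_r(y))<\e_0$, such that the balls $B_{r/4}(y)$ cover $O\setminus Z$. Apply Lemma \ref{charts} in each of them. A diagonal argument gives countably many charts $\phi_k^j$, each defined for large $k$. The bound on the diameter excludes the first alternative of Theorem \ref{Helein}. So we may assume that $F_k^j=f_k\phi_k^j$ converges weakly in $W^{2,2}_{loc}$ to a conformal immersion $F^j$, with $u_k^j$ locally bounded.

The functions $\min\{1,\dist_{\Sigma_k}(\phi_k^j(z),\phi_k^{j'}(z'))\}$ are locally equi-Lipschitz. We may assume that they converge to a pseudometric on the disjoint union of the discs. Let $M'$ be the associated metric space. Since $\phi_k^j$ is injective and $u_k^j$ is locally bounded, the image under $\phi^j_k$ of any neighborhood of $z$ contains an intrinsic ball about $\phi_k^j(z)$ of radius independent of $k$. Hence each disc is mapped homeomorphically onto an open subset of $M'$. The transition maps are locally uniform limits of the holomorphic maps $(\phi_k^{j'})^{-1}\phi_k^j$.

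Thus $M'$ is a Riemann surface, and the $F^j$ define a conformal immersion $f:M'\to O\setminus Z$. It is proper, because the preimage of a compact set is covered by finitely many of the discs $\overline D_{1/2}$.

\emph{Step 2: convergence of the measures.}
Let $\{\chi_j\}$ be a partition of unity on $M'$, with $\chi_j$ compactly supported in the $j$-th disc. Then $\sum_j\chi_j\circ(\phi_k^j)^{-1}\to1$ uniformly over compact subsets of $O\setminus Z$. So it suffices to argue in one chart.

There $DF_k\to DF$ in $L^2_{loc}$, and $u_k$ is locally bounded. This gives varifold convergence and $u_k\to u$ in $L^1_{loc}$. The equation $-\Delta u=Ke^{2u}$ holds weakly for $W^{2,2}$ conformal immersions \cite{KL}. Hence $K_ke^{2u_k}\to Ke^{2u}$ as distributions, and also as measures, the masses being bounded. The weak $L^2_{loc}$ convergence of $e^{-u_k}(D^2F_k)^\perp$ gives the two semicontinuity statements. By \eqref{ratio}, the varifold convergence extends across $Z$.

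\emph{Step 3: the points of $Z$.}
Let $z\in Z$. Choose $r$ with $\overline B_{2r}(z)\subset O$, $\overline B_{2r}(z)\cap Z=\{z\}$ and $\nu_{M'}(B_{2r}(z))<1$. Every component of $f^{-1}(B_{2r}(z))$ which meets $f^{-1}(B_r(z))$ also meets the compact set $f^{-1}(\partial B_r(z))$. Otherwise it would define a compactly supported integral varifold without boundary, the point $z$ being negligible by \eqref{ratio}, and the monotonicity formula would give $\int|H|^2\ge16\pi$. So there are finitely many such components.

In the metric $|f-z|^{-2}g_f$, paths along which $f\to z$ have infinite length. The curvature measure of this metric is
$$\Big(K+2\frac{|(f-z)^\perp|^2}{|f-z|^4}+\frac{\langle H,(f-z)^\perp\rangle}{|f-z|^2}\Big)d\mu_f ,$$
which has finite total variation by \eqref{mono3}. Its logarithmic conformal factor is continuous and locally in $W^{1,2}$ \cite{MS,KL}. Using a partition of unity, we mollify this factor, changing it by at most $1$ uniformly and its Laplacian by at most $1$ in $L^1$.

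Now cut along smooth closed curves over $B_{2r}(z)\setminus\overline B_r(z)$ and cap off the inner side. We get finitely many complete smooth surfaces with integrable curvature. By Huber's theorem \cite{Hu}, each is conformally a closed surface minus finitely many points. We add these points to $M'$ and map them to $z$. Doing so for all $z\in Z$ gives $M$. \qed

\section{Analysis of the neck}
With no bound on the genus, we cannot use the moduli space to locate the necks. We define them in $\R^n$ instead.

\subsection{The necks of a finite set}
For a finite set $Q$ put $d_Q=\dist(\cdot,Q)$.

\begin{lem}\label{net}
Let $\sigma$ be a finite measure on $\R^n$ without atoms. There is a set $Q$ with $2\le\#Q\le\sigma(\R^n)+2$ such that, for all $x$ and $r$,
$$\sigma(B_{d_Q(x)/4}(x))<1,\qquad \#(Q\cap B_r(x))\le\sigma(B_{3r}(x))+3 .$$
\end{lem}
\begin{proof}
The radii of closed balls of measure at least $1$ have a positive lower bound. Choose disjoint such balls successively, each time with radius at most twice the infimum of the available radii. Let $Q$ consist of their centers and two further points. A ball $\overline B_r(x)$ of measure at least $1$ meets a chosen ball of radius at most $2r$, so $d_Q(x)\le3r$. If $B_r(x)$ contains at least two centers, then the corresponding balls lie in $B_{3r}(x)$.
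\end{proof}

\begin{lem}\label{necks}
Let $Q\subset\R^n$ be finite, $\#Q\ge2$. There are at most $C\#Q$ disjoint annuli
$$N=\{x\ne q:a\le|x-q|<b\},\qquad q\in Q,\quad 0\le a<b\le\infty,$$
called the necks of $Q$, and a set $\mathcal E\subset Q\times(0,\infty)$ with $\#\mathcal E\le C\#Q$, with the following properties.
\begin{itemize}
\item[1)] Each neck is a union of shells $S(q,j)$, and no $x\in Q\setminus\{q\}$ satisfies $a/2\le|x-q|\le4b$. Each point of $Q$ is the center of a neck with $a=0$, and one neck has $b=\infty$.
\item[2)] Given $q'\in Q$, $r>0$ and $L\ge2$, there is $q\in Q$ with $|q-q'|<r/L$ such that either $(q,t)\in\mathcal E$ for some $t\in[r/(2L),Lr]$, or $\{r/L\le|x-q|\le Lr\}$ lies in the interior of a neck centered at $q$.
\end{itemize}
\end{lem}
\begin{proof}
For large $j$ let $Q_j$ consist of one fixed point of $Q$. Going down, let $Q_j\supset Q_{j+1}$ be a maximal subset of $Q$ with mutual distances at least $2^j$. Every point of $Q$ has distance less than $2^j$ from $Q_j$. Put $\ell(q)=\sup\{j:q\in Q_j\}$. Call $(q,j)$ \emph{isolated} if $j\le\ell(q)$ and no $x\in Q$ satisfies $2^{j-1}\le|x-q|\le2^{j+3}$. Set
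$$\mathcal E=\{(q,2^j):j\le\ell(q)+1,\ (q,j)\text{ is not isolated}\}.$$

Suppose that $j\le\ell(q)$ and $(q,j)$ is not isolated. Then there is $q''\in Q_{j-1}$ with $0<|q''-q|<2^{j+4}$. The points $q,q''$ cannot both lie in $Q_{j+4}$. So one of them, say $q^*$, has $j-1\le\ell(q^*)\le j+3$. A given $q^*$ arises from at most five values of $j$, and for each of these from at most $C$ points $q\in Q_j$. Hence $\#\mathcal E\le C\#Q$.

A neck is the union of the shells $S(q,j)$ over a maximal interval of integers $j$ with $(q,j)$ isolated. One of these intervals is unbounded above, and each of the others is followed by an element of $\mathcal E$. This bounds the number of necks, and 1) is clear.

To prove disjointness, suppose that the shells of isolated pairs $(q,j)$, $(\tilde q,i)$ meet, with $q\ne\tilde q$ and $j\le i$. Then $2^j\le|q-\tilde q|\le2^{i+2}$, so isolation gives $2^{j+3}<|q-\tilde q|<2^{i-1}$. A common point $x$ would satisfy $|x-\tilde q|<2^{j+1}+2^{i-1}<2^i$, which is impossible.

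For 2), let $2^j<r/L\le2^{j+1}$, and take $q\in Q_j$ with $|q-q'|<2^j$. If $(q,i)$ is isolated for all $i\ge j$ with $2^i\le Lr$, the second alternative holds. Otherwise the least exception gives $(q,2^i)\in\mathcal E$.
\end{proof}

By 1), on a neck centered at $q$ and on its boundary spheres,
\begin{equation}\label{dneck}
\tfrac12|x-q|\le d_Q(x)\le|x-q| .
\end{equation}
If $Q$ comes from Lemma \ref{net}, a covering argument therefore gives $C_0(n)\ge1$ with
\begin{equation}\label{shell}
\sigma(S)\le C_0\quad\text{for every shell $S$ of every neck of $Q$.}
\end{equation}

\subsection{Construction of the parts}\label{parts}
Let $\Sigma$ be closed and satisfy \eqref{ratio}. Let $P$ be the set given by Lemma \ref{net} for $\sigma=2C_0\nu/\e_0$, and put $d=d_P$. Then $\#P\le CE$, and
\begin{equation}\label{small}
\nu(B_{d(x)/4}(x))\le\e_0/2,\qquad \nu(S)\le\e_0/2
\end{equation}
for all $x$ and all shells $S$ of necks of $P$.

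\emph{Centers and scales.} Remove $P$ and the interiors of its necks from $\R^n$. The remaining set $T$ is compact and contains the boundary spheres of the necks. Choose $p^1,\dots,p^m\in T$ successively, with $\lambda^i=d(p^i)$ and $p^j\notin\bigcup_{i<j}B_{\lambda^i/16}(p^i)$, until these balls cover $T$. As $d$ is $1$-Lipschitz, $|p^i-p^j|\ge\frac1{17}\max\{\lambda^i,\lambda^j\}$. Hence, for all $y$, $t>0$ and $L\ge1$,
\begin{equation}\label{finite}
\#\{i:|p^i-y|\le Lt,\ t/L\le\lambda^i\le Lt\}\le C(L).
\end{equation}
Apply Lemma \ref{necks}, 2) with $L=2$, $r=\lambda^i$, and $q'$ a point of $P$ nearest to $p^i$. The second alternative would put $p^i$ in the interior of a neck. So the first holds, and \eqref{finite} gives
$$m\le C\#\mathcal E\le CE .$$

\emph{Good spheres.} Suppose that $d\ge\rho/4$ on $\{\frac34\rho\le|x-y|\le\frac94\rho\}$. By \eqref{small} and \eqref{ratio}, this set has measure at most $C$ for $\nu+\rho^{-2}\mu$. The weak type estimate for the maximal function in the radial variable gives $s\in(\rho,2\rho)$ with
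\begin{equation}\label{good}
(\nu+\rho^{-2}\mu)\big(\{x:\big||x-y|-s\big|<t\rho\}\big)\le Ct\qquad\text{for }0<t<\tfrac14 .
\end{equation}
We call $\partial B_s(y)$ a \emph{good sphere}. Let $B^i$ be an open ball about $p^i$, bounded by a good sphere of radius in $(\lambda^i/16,\lambda^i/8)$. These balls cover $T$, and each meets at most $C$ others by \eqref{finite}.

A ball $B^i$ which meets a neck also meets one of its boundary spheres, say of radius $\rho$. By \eqref{dneck}, $\frac49\rho\le\lambda^i\le\frac87\rho$. So at most $C$ balls meet a given neck, and they meet it only in its first and last shells.

\emph{Halves.} Let $N$ be a neck consisting of $J<\infty$ shells. Leave out the first and the last $\lfloor J/3\rfloor$ shells. Among the others choose $S$ with
\begin{equation}\label{middle}
\nu(S)\le3\nu(N)/J,
\end{equation}
and cut $N$ into two \emph{halves} along a concentric good sphere in $S$. A neck with $b=\infty$ counts as a single half, and so does a neck with $a=0$ together with its center. Each half has exactly one boundary sphere in $T$, which we call its \emph{base}. Assign the half to an index $i$ such that $B^i$ meets its base. Since the necks are disjoint, a volume comparison shows that each index receives at most $C$ halves.

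Let $Y^i$ be the union of the halves assigned to $i$, and define
$$U^i=\Big(B^i\setminus\bigcup_{j<i}B^j\Big)\cup\Big(Y^i\setminus\bigcup_jB^j\Big),\qquad \Sigma^i=f^{-1}(U^i).$$
The sets $U^i$ partition $\R^n$. The boundary of $U^i$ lies in at most $C$ good spheres, with centers within distance $C\lambda^i$ of $p^i$. Their radii are comparable to $\lambda^i$, except possibly for the cutting spheres. By \eqref{small} and Lemma \ref{neck},
\begin{equation}\label{bounded}
|\kappa(U^i)|\le C .
\end{equation}

\subsection{Convergence of a part}
Apply this construction to each $\Sigma_k$ and choose indices $i_k$. To \emph{normalize} means to translate and rescale so that $p_k^{i_k}=0$ and $\lambda_k^{i_k}=1$. Then $d_k(0)=1$, and along a subsequence $d_k\to d_\infty$ locally uniformly. We write $U_k=U_k^{i_k}$.

\begin{lem}\label{part}
After normalizing, assume that $\nu_k$ is locally uniformly bounded outside at most one point. Assume also that $\nu_k(N)\le b$, with $b$ fixed, for all necks $N$ having a half assigned to $i_k$. Then a subsequence of $X_k^{i_k}$ converges to a pair $(M,\Omega)$ as in Theorem \ref{identity}, and
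$$\int_\Omega K=\lim_{k\to\infty}\kappa_k(U_k),\qquad W(\Omega)\le\liminf_{k\to\infty}W(\Sigma_k^{i_k}).$$
If $\nu_k$ is locally uniformly bounded in $\R^n$, then $M$ is complete.
\end{lem}
\begin{proof}
Apply Theorem \ref{convergence}, along a subsequence, in the largest open set $O$ where $\nu_k$ is locally uniformly bounded. By \eqref{ratio} the varifolds converge in all of $\R^n$. By \eqref{small}, $\{d_\infty>0\}\subset O\setminus Z$.

We may assume that the centers of the good spheres bounding $U_k$ converge, and that their radii converge in $[0,\infty]$. The limit spheres of finite positive radius lie in $\{d_\infty>0\}$. By \eqref{good} they are null for $\mu_M$ and $\nu_\infty$. Off these spheres and the limit centers, a subsequence of $1_{U_k}$ converges locally uniformly to $1_U$ for some open set $U\subset O$. Put $\Omega=f^{-1}(U)$. Then $X_k^{i_k}\to(M,\Omega)$. Semicontinuity gives the inequality for $W$, and also $\nu_M(U)\le C(1+b)$.

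It remains to treat $\kappa$. We may assume that the bases of the halves converge, and that the number of shells in each half is bounded or tends to infinity (possibly being infinite). In a half of the second kind, let $S_k^L$ be the $L$-th shell from the base, $L\ge2$, and let $S^L$ be its closed limit. Choose a concentric sphere in $S_k^L$ whose limit is $\nu_\infty$-null, and remove from $U_k$ the tail beyond it.

What remains of $U_k$ lies in a fixed compact subset of $\{d_\infty>0\}$, and its limit has $\nu_\infty$-null boundary. Since $|\kappa_k|\le\nu_k$, its $\kappa_k$-measure converges to the $\kappa_M$-measure of the limit. By Lemma \ref{neck} and \eqref{middle}, each tail satisfies
$$\limsup_{k\to\infty}|\kappa_k(\text{tail})|\le C\nu_\infty(S^L).$$
For an infinite neck we use here that the measures of its shells tend to $0$. We have $\sum_L\nu_\infty(S^L)<\infty$ and $\nu_M(U)<\infty$, so the claim follows as $L\to\infty$.
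\end{proof}

\section{Proof of Theorems \ref{identity} and \ref{main}}
The main point is that Lemma \ref{part} applies to almost all parts.

\begin{pro}\label{typical}
Suppose that $E_k\to\infty$, and let $\e>0$. There are sets $I_k\subset\{1,\dots,m_k\}$ with $m_k-\#I_k\le\e E_k$ and the following property. Along any subsequence and for any $i_k\in I_k$, a further subsequence satisfies the hypotheses of Lemma \ref{part}. If $W(\Sigma_k)=o(g_k)$, then in addition one of the following holds after normalizing:
\begin{itemize}
\item[(a)] $\nu_k$ is locally uniformly bounded and $\omega_k\to0$ locally in $\R^n$;
\item[(b)] the varifold $M$ is a finite sum of planes.
\end{itemize}
\end{pro}
\begin{proof}
First discard the indices which receive a half of a neck $N$ with $\nu_k(N)>4/\e$. There are at most $\e E_k/2$ of them.

If $W(\Sigma_k)=o(g_k)$, put $\eta_k=(W(\Sigma_k)/E_k)^{1/2}\to0$ and $\tilde\nu_k=\nu_k+\omega_k/\eta_k$. Otherwise put $\tilde\nu_k=\nu_k$. In both cases $\tilde\nu_k(\R^n)\le5E_k$. For an integer $l\ge2$ and a number $b_l$ to be chosen, apply Lemma \ref{net} to $\tilde\nu_k/b_l$. We get a set $Q=Q_{k,l}$ with
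$$\#Q\le5E_k/b_l+2 .$$
Call an index \emph{$l$-good} if, after normalizing at it, one of the following holds:
\begin{itemize}
\item[(i)] $Q\cap B_l=\emptyset$.
\item[(ii)] There is $q\in Q\cap B_{l+1}$ such that $R=\{1/l\le|x-q|\le3l\}$ lies in a neck of $Q$ centered at $q$. If $W(\Sigma_k)=o(g_k)$, we require moreover
\begin{equation}\label{cone}
\int_{f_k^{-1}(R)}\frac{|(f_k-q)^\perp|^2}{|f_k-q|^4}\,d\mu_{f_k}\le\frac1l .
\end{equation}
\end{itemize}

We count the other indices. If (i) fails at $i$, apply Lemma \ref{necks}, 2) with $r=\lambda_k^i$, $L=3l$, and a point $q'\in Q$ within distance $l\lambda_k^i$ of $p_k^i$. By \eqref{finite}, the first alternative occurs for at most $C(l)\#Q$ indices. The second gives an annulus $R$ as in (ii).

Since the necks of $Q$ are disjoint, \eqref{finite} also shows that each point of $\R^n$ lies in at most $C(l)$ of these annuli, taken in their original position. The integral in \eqref{cone} is scale invariant. Summing \eqref{mono3} over the necks of $Q$, we see that \eqref{cone} fails for at most $C(l)(\#Q+W(\Sigma_k))$ indices.

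In both cases, then, at most $C(l)E_k/b_l+o(E_k)$ indices are not $l$-good. Choose $b_l$, and then an increasing sequence $k_l$, so that this number is at most $\e2^{-l}E_k$ for $k\ge k_l$. Let $I_k$ consist of the undiscarded indices which are $l$-good for all $l$ with $k_l\le k$.

Let $i_k\in I_k$, and normalize. By a diagonal argument we may assume that for each $l$ the same alternative holds for all large $k$, and that in case (ii) the centers converge to a point $q_l$. In case (i), Lemma \ref{net} gives $\tilde\nu_k(B_{l/4})\le b_l$. In case (ii), \eqref{shell} gives $\tilde\nu_k(B_l\setminus B_{1/l}(q))\le C(l)b_l$.

Let $\mathcal S$ be the set of points in every neighborhood of which $\tilde\nu_k$ is unbounded. We have shown that $\diam(\mathcal S\cap B_{l/4})\le2/l$ for every $l$. So $\mathcal S$ has at most one point, and Lemma \ref{part} applies.

Suppose now that $W(\Sigma_k)=o(g_k)$. Since $\omega_k\le\eta_k\tilde\nu_k$, we have $\omega_k\to0$ locally outside $\mathcal S$. If $\mathcal S=\emptyset$, this gives (a). If $\mathcal S=\{q_\infty\}$, then $M$ is minimal away from $q_\infty$, (ii) holds for all large $l$, and $q_l\to q_\infty$. Letting $k\to\infty$ and then $l\to\infty$ in \eqref{cone}, we get $(f-q_\infty)^\perp=0$ on $M$.

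Differentiating this relation gives $A(f-q_\infty,\cdot)=0$. As $A$ is trace free, $A=0$. Hence, over $\R^n\setminus\{q_\infty\}$, each component of $M$ is a proper branched cover of a punctured plane through $q_\infty$. With \eqref{ratio} this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Pass to a subsequence along which $E_k$ and $W(\Sigma_k)$ converge in $(0,\infty]$ and $W(\Sigma_k)/E_k$ converges. By \eqref{bounded}, the points
$$\hat X_k^i=\big(X_k^i,\ \kappa_k(U_k^i),\ W(\Sigma_k^i)\big)$$
lie in the compact metrizable space $\mathcal V^2\times[-C,C]\times[0,\infty]$. So we may assume that $E_k^{-1}\sum_i\delta_{\hat X_k^i}\rightharpoonup\hat\m$. Let $\m$ be the projection of $\hat\m$ to $\mathcal V^2$, and denote the last two coordinates by $t$ and $w$. The parts partition $\Sigma_k$, so
\begin{equation}\label{tw}
\int t\,d\hat\m=\lim\frac{2\pi(2-2g_k)}{E_k},\qquad \int w\,d\hat\m\le\lim\frac{W(\Sigma_k)}{E_k}.
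\end{equation}

Suppose that $E_k\to\infty$. Let $\mathcal K_\e$ be the compact set of subsequential limits of points $\hat X_k^{i_k}$ with $i_k\in I_k$. Its complement has $\hat\m$-measure at most $\e$. By Proposition \ref{typical} and Lemma \ref{part}, each point of $\mathcal K_\e$ has the form $(M,\Omega,t,w)$ with $t=\int_\Omega K$ and $w\ge W(\Omega)$. As $\e$ is arbitrary, \eqref{tw} gives \eqref{id}. In both cases (a) and (b) the varifold $M$ is a complete minimal surface, which proves 2).

Suppose that $E_k$ is bounded. We may assume that $m_k$ is constant. Lemma \ref{part} applies to every index, with $M$ complete, and \eqref{id} follows again. After passing to a subsequence, each quantity
$$\frac{\lambda_k^i}{\lambda_k^j}+\frac{\lambda_k^j}{\lambda_k^i}+\frac{|p_k^i-p_k^j|}{\lambda_k^i}$$
is bounded or tends to infinity. In the first case we write $i\sim j$, and assume that the relative position and scale converge.

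Normalize at $i$. The set $\{d_\infty=0\}$ is finite. We claim that $j\sim i$ whenever, along a subsequence, points $y_k\in U_k^j$ stay in a compact subset of $\{d_\infty>0\}$. This is clear if $y_k\in B_k^j$. Otherwise $y_k$ lies in a half assigned to $j$, of a neck with center $q_k$. By \eqref{dneck} and $d_k(0)=1$, both $|y_k-q_k|$ and $|q_k|$ are comparable to $1$. The origin is not interior to the neck, so $y_k$ is within boundedly many shells of one of its ends. The cut was made in the middle third. Hence the base of the half containing $y_k$ has radius comparable to $1$, and $j\sim i$.

Thus the union of the parts with $j\sim i$ converges to all of $M$. Merging the parts in each class proves 1) and preserves \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{ratio} holds with $\Gamma=2\Lambda$, and $E_k\le C(\Lambda)(g_k+1)$. Along a subsequence, $g_k$ is constant or tends to infinity, and $E_k/(g_k+1)$ has a positive limit. Apply case 1) or 2) of Theorem \ref{identity}, and multiply $\m$ by this limit. The last assertion is proved in the next section.
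\end{proof}

\section{Proof of Theorem \ref{structure}}
In this section $W(\Sigma_k)=o(g_k)$. For a complete minimal $M$, the ratio $\theta_M(x,r)=\mu_M(B_r(x))/\pi r^2$ is nondecreasing in $r$ and tends to $\Theta(M)$.

\begin{lem}\label{recurrence}
For $\m$-almost every $M$ with $\nu_M(\R^n)=\infty$, there are $x_j\to\infty$ and $\eta_j\to0$ with $\theta_M(x_j,\eta_j|x_j|)\to\Theta(M)$.
\end{lem}
\begin{proof}
If the conclusion fails for $M$, there are rational numbers $\eta\in(0,1)$ and $R,\rho>0$ such that
\begin{equation}\label{center}
\begin{aligned}
&\theta_M(0,R)>\Theta(M)-\eta,&&\theta_M(x,\eta|x|)\le\Theta(M)-\eta\quad\text{for }|x|\ge R,\\
&\nu_M(B_R)\ge1,&&\nu_M(B_\rho(x))<1\quad\text{for }|x|\le R/\eta .
\end{aligned}
\end{equation}
So if the lemma is false, there is a compact set $\mathcal G$ with $\m(\mathcal G)>0$ on which $M$ is complete and minimal, $\nu_M(\R^n)=\infty$, and \eqref{center} holds with fixed $\eta,R,\rho$. If both $M$ and $(M-x)/r$ occur in $\mathcal G$, with $r\le1$, then
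\begin{equation}\label{near}
|x|<R/\eta,\qquad r>\rho/R .
\end{equation}
Indeed, $\theta_M(x,rR)>\Theta(M)-\eta$ gives the first inequality, and then $\nu_M(B_{rR}(x))\ge1$ gives the second.

Take $I_k$ from Proposition \ref{typical} with $\e<\m(\mathcal G)/2$. By weak convergence there are $J_k\subset I_k$, with $\#J_k\ge\frac14\m(\mathcal G)E_k$ for large $k$, such that $\max_{i\in J_k}\dist(X_k^i,\mathcal G)\to0$. Put
$$G_k^i(L)=\{y:|y-p_k^i|<L\lambda_k^i,\ d_k(y)>\lambda_k^i/L\}.$$

Fix $L$. Suppose that $G_k^i(L)$ meets $G_k^j(L)$, where $i,j\in J_k$ and $\lambda_k^j\le\lambda_k^i$. Then $\lambda_k^i\le L(L+1)\lambda_k^j$ and $|p_k^i-p_k^j|\le2L\lambda_k^i$. Any limit $(x,r)$ of such pairs $((p_k^j-p_k^i)/\lambda_k^i,\lambda_k^j/\lambda_k^i)$ therefore satisfies \eqref{near}. By \eqref{finite}, for large $k$ no point lies in more than $C_1$ of the sets $G_k^i(L)$, $i\in J_k$. Here $C_1$ does not depend on $L$.

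On the other hand, for every $b$ there is $L$ such that $\nu_k(G_k^i(L))\ge b$ for all large $k$ and all $i\in J_k$. If not, normalizing at suitable $i_k\in J_k$ gives a limit $M$ in $\mathcal G$ with $\nu_M(\{d_\infty>0\})\le b$. As $M$ is not flat, case (a) of Proposition \ref{typical} holds. By the last estimate in Lemma \ref{net}, the set $\{d_\infty=0\}$ is then locally finite. So $\nu_M(\R^n)\le b$, which is false.

The two facts give $\frac14\m(\mathcal G)E_kb\le C_1E_k$ for large $k$. Since $b$ is arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}, {\rm 1)--3)}]
Tangent cones of $M$ at infinity are stationary integral cones with density $\Theta=\Theta(M)$ at the vertex \cite{S2}. By \cite{AA}, the link of such a cone is a finite geodesic network. So the cone is a finite sum of planar sectors.

Suppose that $\nu_M(\R^n)=\infty$, and take $x_j$ from Lemma \ref{recurrence}. Along a subsequence, $M/|x_j|$ tends to a cone $\mathbf C$ and $x_j/|x_j|\to e$. By monotonicity the density of $\mathbf C$ at $e$ is at least $\Theta$. Hence $\mathbf C$ is also a cone about $e$, so it is invariant under translation along $e$. It is therefore a sum of $2\Theta$ half-planes bounded by $\R e$, which proves 3).

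We now use a theorem of White \cite{Wh1}: if integral varifolds converge with locally bounded first variation, and their associated chains mod $2$ have no boundary, then the chain of the limit has no boundary. So the number of half-planes is even, and $\Theta\in\Z$.

Suppose that $\nu_M(\R^n)<\infty$, and let $M_j=M/R_j\to\mathbf C$ with $R_j\to\infty$. For a smooth function $\psi$ on the Grassmannian and $Y\in C_c^1(\R^n\setminus\{0\},\R^n)$, integration by parts gives
$$\Big|\int_{M_j}\psi(T_xM_j)\operatorname{div}_{M_j}Y\Big|\le C(\psi)\int_{M_j}|A||Y|\to0 .$$
Choose $\psi$ equal to $1$ at one of the finitely many planes occurring in $\mathbf C$ and to $0$ at the others. We find that the part of $\mathbf C$ in this plane is stationary away from $0$. It has constant multiplicity by the constancy theorem \cite{S2}. So $\mathbf C$ is a sum of planes, and 1) is proved.

Finally, let $M$ be nonflat. Then $\Theta>1$ by the equality case of monotonicity, so $\Theta\ge2$. Case (a) of Proposition \ref{typical} holds, so the last term in \eqref{mono1} tends to $0$ for the normalized surfaces. Thus $\pi\theta_M(0,r)\le W_\infty/4$ for all $r$, which gives 2).
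\end{proof}

The converse part of the theorem is proved in Section \ref{examples}.

\begin{proof}[Proof of Corollary \ref{twelve}]
Almost every nonflat $M$ has $\Theta=2$. A point of density at least $2$ would make $M$ a cone, hence flat. So $M$ is unbranched and properly embedded. If $M$ had two components, both would have $\Theta=1$ and be planes. So $M$ is connected, and \cite{Bi} applies. For optimality, apply the converse in Theorem \ref{structure} to Enneper's surface, which has $\Theta=3$.
\end{proof}

\section{Remarks about sharpness}\label{examples}

\subsection{Surfaces of finite total curvature}
Let $M_0$ be as in Theorem \ref{structure}, of finite total curvature. By \cite{CO} it has finitely many ends. The $j$-th end is a $d_j$-valued graph $v$ over an exterior domain in a plane, with $|v|/r+|Dv|+r|D^2v|\to0$, and $\sum d_j=\Theta(M_0)$.

Cut off $v$ in a distant dyadic annulus. Further out, turn the oriented plane into $\R^2\times\{0\}$ by a map $x\mapsto\mathcal R(L^{-1}\log|x|)x$. Here $\mathcal R$ is a smooth path in $SO(n)$, equal to the identity on $(-\infty,1]$ and constant on $[2,\infty)$. This turn contributes $O(1/L)$ to $\int|A|^2$. So for each $\delta>0$ we get a surface $M_\delta$ which agrees with $M_0$ in a ball $B_R$, $R\ge1/\delta$, and has $\int|A|^2\le\delta$ outside this ball. Its ends are $d_j$-fold covers of an exterior domain in $\R^2\times\{0\}$.

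Let $N=k\prod d_j$ and $\delta=N^{-2}$. Choose $N$ points $z_a$ on the unit sphere. Flatten the sphere near each of them, within a disc on which $\int|A|^2\le\delta$. For each $j$ take the cover $w^{d_j}=\prod_a(z-z_a)$, which is totally branched over the $z_a$ and unbranched elsewhere. Over a small flat disc about each $z_a$, replace these covers by a scaled copy of a large piece of $M_\delta$. Choose the diameters of the copies to be $o(1)$ times their mutual distances. We obtain closed immersed surfaces $\Sigma_k$ with
$$W(\Sigma_k)\to4\pi\Theta(M_0),\qquad \int_{\Sigma_k}K=N\int_{M_0}K+O(1).$$
In particular $g_k\to\infty$.

Consider a nonflat limit as in Proposition \ref{typical}(a). The scales tend to $0$, since otherwise the limit is zero or a multiple sphere. In the normalized picture there are a ball $B$ and $c>0$ with $\nu_k(B)\ge c$ and $\nu_k(2B)\le\frac12\int_{M_0}|A|^2$. Up to $o(1)$, this curvature comes from the copies of $M_0\cap B_R$. The ball $2B$ contains no whole copy, so $B$ meets only one. Measured at the scale of this copy, $B$ meets a fixed compact set and its radius is bounded below, by the first inequality. The radius is bounded above by the second. So the limit is similar to $M_0$.

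\subsection{Scherk surfaces}
We bend a Scherk surface around a circle, as in the initial surfaces of Kapouleas \cite{Kap}. Let $M_0$ have period $2\pi$ along the $x_3$-axis. Its four wings converge exponentially to half-planes parallel to those of $\ell\times\R$, where $\ell\subset\R^2$ is a pair of lines through $0$. Rotate so that neither line is the $x_1$-axis. Cut off the wings between the distances $\sqrt k$ and $2\sqrt k$ from the axis, so that further out they lie in $\ell\times\R$.

Take two circles through $0$, with centers on $\{x_1=-1\}$, tangent to the two lines. Let $\Psi$ be a diffeomorphism near $0$ which maps $\ell$ into these circles, with $\Psi(0)=0$ and $D\Psi(0)=I$. Apply the map
$$x\mapsto\big((k+y_1)\cos(x_3/k),\ (k+y_1)\sin(x_3/k),\ y_2\big),\qquad y=k\Psi\big((x_1,x_2)/k\big).$$
The wings go into two round spheres of radius comparable to $k$, and we close the surface with the four spherical caps. This gives an embedded surface $\Sigma_k$ with Euler characteristic $4-2k$.

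The pulled back metric differs from the Euclidean one by $O(|(x_1,x_2)|/k)$, and its first derivatives are $O(1/k)$. With the exponential decay of the wings, this gives $|H|\le C/k$. The nonspherical part has area $O(k^{3/2})$. Hence $W(\Sigma_k)\to8\pi$ and $g_k=k-1$.

Rescalings of $\Sigma_k$ have the following nonzero limits. At scales comparable to $k$ one gets the two spheres. At scales comparable to $1$ one gets a plane or a copy of $M_0$. At all other scales one gets sums of planes. This completes the proof of Theorem \ref{structure}.

Every component of these limits has total curvature $0$, $4\pi$ or $-\infty$, whereas the right side of the identity in \eqref{mainid} is $-4\pi$. So for no decomposition can Theorem \ref{main} hold with $\Omega$ a union of components of $M$.

\subsection{The exceptional point}
Attach a handle to a plane in each dyadic annulus, so that the resulting surface $S\subset\R^3\setminus\{0\}$ is invariant under $x\mapsto2x$. Keep $k$ consecutive handles, and close the plane up at the scale of the largest one. These surfaces satisfy \eqref{ratio} uniformly, $g_k=k$, and $W(\Sigma_k)$ is comparable to $k$.

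A nonflat limit of rescalings is similar to $S$, unless position and scale stay comparable to those of the first or the last handle. By \eqref{finite}, such parts have no weight in $\m$. The right side of the identity in \eqref{id} is negative, so $\m$ gives positive weight to copies of $S$, which are incomplete at one point. Thus $o(g_k)$ cannot be replaced by $O(g_k)$ in Theorem \ref{identity}, 2), even if only completeness is required.

\end{document}
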